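\documentclass[a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Spec}{\operatorname{Spec}}
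\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\Grass}{\operatorname{Grass}}
\newcommand{\git}{/\!/}
\newcommand{\fMss}{\overline{\mathcal{M}}_{\chi,\kappa}(X)}
\newcommand{\fMs}{\mathcal{M}_{\chi,\kappa}(X)}
\newcommand{\fMth}{\mathcal{M}_{\theta}(X)}
\newcommand{\Mth}{M_{\theta}(X)}

\begin{document}

\title[A short construction of moduli of constellations]{A short construction of the moduli spaces of $(G,h)$--constellations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let a reductive group $G$ act on an affine scheme $X$ of finite type over $\CC$, and let $h\colon \Irr G\to\NN_0$ be a Hilbert function. Becker and Terpereau proved that the functors of $\theta$--stable, GIT--stable and GIT--semistable $(G,h)$--constellations on $X$ are corepresented by quotients of open subschemes of an invariant Quot scheme. We give a short proof of this theorem. It rests on expressing $\theta$--stability through an increasing limit of lower semicontinuous functions on a noetherian space.
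\end{abstract}

\maketitle

\section*{Introduction}

One way to find resolutions of a quotient $X\git G$ is to look for them among moduli spaces of $G$--equivariant sheaves on $X$. For finite groups, Craw and Ishii \cite{CI} did this with moduli spaces of $\theta$--stable $G$--constellations, which are instances of King's quiver moduli \cite{Kin}. For infinite reductive groups one prescribes the multiplicities of the irreducible representations by a function $h\colon\Irr G\to\NN_0$. Quotients of $\cO_X$ with these multiplicities form the invariant Hilbert scheme of Alexeev and Brion \cite{AB}, and quotients of an arbitrary equivariant coherent sheaf form Jansou's invariant Quot scheme \cite{Jan}.

Becker and Terpereau \cite{BT}, building on \cite{Bec}, joined the two theories. They introduced $(G,h)$--constellations, a notion of $\theta$--stability for them, and a linearized action of a reductive group $\Gamma$ on an invariant Quot scheme $Q$. Write $R$, $R^s$ and $R^s_\theta$ for the GIT--semistable, GIT--stable and $\theta$--stable loci in $Q$. Their main theorem \cite[Theorem 4.3]{BT} says that the three corresponding moduli functors are corepresented by the categorical quotient $R\git\Gamma$ and by the geometric quotients $R^s/\Gamma$ and $\Mth=R^s_\theta/\Gamma$.

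The difficulty is that $\theta$ has infinitely many components, while a linearization has finitely many. In \cite{BT} it is overcome in four steps. A flattening stratification shows that the relevant subsheaves have only finitely many Hilbert functions. Limits of one--parameter subgroups are computed in $Q$, and GIT--stability is identified with an auxiliary condition $\widetilde\theta$. Error estimates show that $\widetilde\theta$ tends to $\theta$, which gives $R^s_\theta\subset R^s$. Finally, the openness of $R^s_\theta$ is derived from the projectivity of relative invariant Quot schemes. The subsequent work of Terpereau and Zamora \cite{TZ} relies on this construction, and we know of no other.

Here we prove the theorem without any of these steps. Only finitely many components of $\theta$ are negative, so truncating the remaining part approximates $\theta$ \emph{from below}. The truncations are made of ranks of maps of vector bundles, with positive coefficients. The loci where they are positive thus form an increasing family of open subsets of a noetherian space, and a single truncation decides $\theta$--stability. This gives the openness of $R^s_\theta$ at once. The same truncation gives a lower bound for the Hilbert--Mumford weights in a product of Grassmannians, and this yields $R^s_\theta\subset R^s$. Apart from textbook results we use only the existence of $Q$, which is needed to state the theorem.

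The definitions, the choice of the parameters and Lemma \ref{generated} are due to Becker and Terpereau, and Lemma \ref{semistable} is a variant of \cite[Lemma 3.1]{BT} with a direct proof. The summation by parts in Theorem \ref{comparison} is the usual one, see \cite{MFK, Kin, Sim}. Testing stability through an injective map to a projective space is familiar from \cite{Gie}, and Proposition \ref{corep} is the standard argument of \cite[Lemma 4.3.1]{HL}. The simplification comes from the monotone truncation of Proposition \ref{finite}, which is a noetherian analogue of Dini's theorem.

We obtain \cite[Theorem 4.3]{BT} for all the parameters allowed there. The auxiliary inclusion $R^s_\theta\subset R^s$ needs a small correction: the weights attached to representations $\sigma$ with $\theta_\sigma=0\neq h(\sigma)$, if there are any, must be small rather than arbitrary (Remark \ref{example}).

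Section \ref{secConst} contains the definitions and the truncation argument. In Section \ref{secGIT} we map $Q$ to a product of Grassmannians and fix the linearization. Section \ref{secComp} compares the stability conditions, and Section \ref{secModuli} deduces the main theorem (Theorem \ref{main}) and the morphism to $X\git G$. Section \ref{secOutlook} comments on the limits of the method.

\section{$(G,h)$--constellations}\label{secConst}

We first recall the moduli problem of \cite{BT} and its parameter scheme. Then we reduce $\theta$--stability to a condition involving a finite sum.

\subsection{Definitions}

Schemes are noetherian and defined over $\CC$. We fix a reductive group $G$, not necessarily connected, an affine $G$--scheme $X=\Spec\CC[X]$ of finite type, and a function $h\colon\Irr G\to\NN_0$. For a rational $G$--module $M$ and $\sigma\in\Irr G$ we put $M_\sigma:=\Hom^G(V_\sigma,M)$, so that $M=\bigoplus_\sigma M_\sigma\otimes V_\sigma$. In the same way a $G$--equivariant sheaf $\sF$ on $X\times S$ has sheaves of covariants $\sF_\sigma$ on $S$. The letter $K$ denotes an algebraically closed extension of $\CC$.

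\begin{definition}
A \emph{flat family of $(G,h)$--constellations} over a scheme $S$ is a $G$--equivariant coherent sheaf $\sF$ on $X\times S$ such that every $\sF_\sigma$ is locally free of rank $h(\sigma)$. For $S=\Spec K$ we speak of a \emph{$(G,h)$--constellation}.
\end{definition}

\begin{remark}
In \cite{BT} one asks that $\sF$ be $S$--flat with fibres of Hilbert function $h$. This is equivalent, as is used there; we include the reason. Let $S=\Spec\Lambda$ and $M=\sF_\sigma$. If $\Lambda$ is local, lift a basis of the closed fibre to a map $u\colon\Lambda^{h(\sigma)}\to M$. By flatness $u$ is injective modulo every ideal \cite[Theorem 7.10]{Mat}. So its cokernel is flat with vanishing fibres, and hence is zero, $\Lambda$ being noetherian. In general $M$ is a finite module over the finitely generated $\Lambda$--algebra $\CC[X]^G\otimes\Lambda$. Its finiteness over $\Lambda$ therefore spreads from each local ring to a neighbourhood, and $M$ is locally free.
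\end{remark}

We fix $\theta\in\QQ^{\Irr G}$ and let $D_-$, $D_0$, $D_+$ be the subsets of $\Irr G$ on which $\theta$ is negative, zero and positive. As in \cite{BT}, we assume that $D_-$ is finite and non--empty, that $\theta_\sigma=0$ if $h(\sigma)=0$, and that $\sum_\sigma\theta_\sigma h(\sigma)=0$. Subsheaves are always coherent and $G$--stable. For a subsheaf $\cF'$ of a $(G,h)$--constellation the series
\[
\theta(\cF'):=\sum_{\sigma\in\Irr G}\theta_\sigma\dim\cF'_\sigma
\]
converges absolutely. We say that $\cF'$ is \emph{generated in $D_-$} if $\bigoplus_{\rho\in D_-}\cF'_\rho\otimes V_\rho$ generates it as an $\cO_X$--module.

\begin{definition}
A $(G,h)$--constellation $\cF$ is \emph{$\theta$--stable} if $\theta(\cF')>0$ for all subsheaves $0\neq\cF'\subsetneq\cF$ generated in $D_-$. The functor $\fMth$ assigns to $S$ the set of isomorphism classes of flat families over $S$ with $\theta$--stable geometric fibres.
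\end{definition}

\begin{lem}\label{generated}
A $\theta$--stable $(G,h)$--constellation $\cF$ is generated in $D_-$.
\end{lem}

\begin{proof}
The components of $\cF$ in $D_-$ generate a subsheaf $\cF'\neq0$ which has the same multiplicities as $\cF$ on $D_-$. Hence $\theta(\cF')\leq\theta(\cF)=0$, and stability forces $\cF'=\cF$.
\end{proof}

\subsection{The invariant Quot scheme}\label{quot}

Put $A_\rho:=\CC^{h(\rho)}$ and $A:=\bigoplus_{\rho\in D_-}A_\rho$. For a graded subspace $A'=\bigoplus A'_\rho$ of $A$ put $A'_V:=\bigoplus A'_\rho\otimes V_\rho$, and let $\cH:=A_V\otimes\cO_X$. Jansou's theorem \cite[Th\'eor\`eme 1.1]{Jan} states that the functor of equivariant quotients of $\cH\otimes\cO_S$ which are flat families of $(G,h)$--constellations is represented by a quasiprojective scheme
\[
Q:=\Quot^G(\cH,h).
\]
We write $[q\colon\cH\twoheadrightarrow\cF]$ for its points and $\cU$ for the universal quotient.

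Jansou treats connected groups, and the general case follows formally, as it does for invariant Hilbert schemes \cite{Bri}. Indeed, by Frobenius reciprocity $h$ restricts to a Hilbert function $h^0$ for the identity component $G^0$. On the fixed scheme of $G/G^0$ in $\Quot^{G^0}(\cH,h^0)$ the sheaves of $G$--covariants are direct summands of vector bundles, and $Q$ is the union of the connected components on which their ranks are given by $h$.

The group $\Gamma':=\prod_{\rho\in D_-}GL(A_\rho)$ acts on $Q$ by $\gamma\cdot[q]=[q\circ\gamma^{-1}]$, and $\cH\otimes\cO_Q\to\cU$ is $\Gamma'$--equivariant. A scalar $t\in\CC^*$ acts trivially on $Q$ and by multiplication with $t$ on $\cU$. Let
\[
\Gamma:=\Big\{\gamma\in\Gamma' \;\Big|\; \prod_{\rho\in D_-}\det\gamma_\rho=1\Big\}.
\]
Since $\CC^*\times\Gamma\to\Gamma'$ is faithfully flat, an open subscheme of $Q$, or a morphism defined on it, is $\Gamma$--invariant if and only if it is $\Gamma'$--invariant.

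Let $Q^\circ\subset Q$ be the invariant open subscheme on which the natural maps $\varphi_\rho\colon A_\rho\otimes\cO_Q\to\cU_\rho$, $\rho\in D_-$, are isomorphisms. Suppose that $\sF$ is a flat family over $S$ whose geometric fibres are generated in $D_-$. Bases of the $\sF_\rho$, $\rho\in D_-$, exist locally on $S$. They define a map $\cH\otimes\cO_S\to\sF$, which is surjective by Nakayama's lemma. So locally on $S$ we obtain a \emph{classifying morphism} $\xi$ to $Q^\circ$ with $\xi^*\cU\cong\sF$, and a change of bases moves $\xi$ by a section of $\Gamma'$. In particular, a $(G,h)$--constellation generated in $D_-$ determines an orbit in $Q^\circ$.

\subsection{Finiteness}

Let $Y$ be the scheme of graded subspaces $0\neq A'\subsetneq A$. It is a finite disjoint union of products of Grassmannians. For a $G$--submodule $B\subset\CC[X]$ and a geometric point $([q\colon\cH\twoheadrightarrow\cF],A')$ of $Q^\circ\times Y$, we define
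\begin{align*}
r^B_\sigma(q,A')&:=\operatorname{rank}\big(q\colon(A'_V\otimes B)_\sigma\to\cF_\sigma\big),\\
\theta^B(q,A')&:=\sum_{\rho\in D_-}\theta_\rho\dim A'_\rho+\sum_{\sigma\in D_+}\theta_\sigma\, r^B_\sigma(q,A').
\end{align*}
These numbers depend only on the underlying point of $Q^\circ\times Y$, and they increase with $B$.

\begin{prop}\label{finite}
There is a finite dimensional $G$--submodule $B_\theta\subset\CC[X]$ such that for every $K$ and every $[q\colon\cH\twoheadrightarrow\cF]\in Q^\circ(K)$,
\[
\cF\text{ is $\theta$--stable}\quad\Longleftrightarrow\quad\theta^{B_\theta}(q,A')>0\ \text{ for all }A'\in Y(K).
\]
\end{prop}

\begin{proof}
We first prove the equivalence with $\CC[X]$ in place of $B_\theta$. For $A'\in Y(K)$ let $\cF'\neq0$ be the subsheaf generated by $q(A'_V)$. Then $\varphi_\rho$ embeds $A'_\rho$ in $\cF'_\rho$, and
\[
\theta^{\CC[X]}(q,A')=\theta(\cF')+\sum_{\rho\in D_-}|\theta_\rho|\,\big(\dim\cF'_\rho-\dim A'_\rho\big).
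\]
If $\cF$ is $\theta$--stable, both terms on the right are non--negative. The first is positive if $\cF'\neq\cF$, and the second is positive if $\cF'=\cF$. Conversely, a subsheaf $0\neq\cF'\subsetneq\cF$ generated in $D_-$ arises from $A'=\bigoplus\varphi_\rho^{-1}(\cF'_\rho)\in Y(K)$, for which the second term vanishes.

Now let $B$ run through the directed set of finite dimensional $G$--submodules of $\CC[X]$. Each $r^B_\sigma$ is the rank of a map of vector bundles on $Q^\circ\times Y$, and it vanishes unless $\sigma$ is one of the finitely many constituents of $A_V\otimes B$. The first sum in $\theta^B$ is locally constant and the second has positive coefficients. Hence $\theta^B$ is lower semicontinuous, and the sets $\{\theta^B>0\}$ form an increasing family of open subsets of $Q^\circ\times Y$. By monotone convergence $\theta^{\CC[X]}=\sup_B\theta^B$, so their union is $\{\theta^{\CC[X]}>0\}$. As $Q^\circ\times Y$ is noetherian, this union equals $\{\theta^{B_\theta}>0\}$ for some $B_\theta$.
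\end{proof}

\begin{cor}\label{open}
The geometric points $[q\colon\cH\twoheadrightarrow\cF]$ of $Q^\circ$ with $\theta$--stable $\cF$ are those of an invariant open subscheme $R^s_\theta\subset Q^\circ$.
\end{cor}

\begin{proof}
Remove from $Q^\circ$ the image of the closed set $\{\theta^{B_\theta}\leq0\}$ under the proper projection $Q^\circ\times Y\to Q^\circ$. The result is invariant because the action preserves the isomorphism class of $\cF$.
\end{proof}

\section{Geometric invariant theory on the invariant Quot scheme}\label{secGIT}

We now map $Q$ to a product of Grassmannians, describe the linearization, and state the facts from geometric invariant theory that we use.

\subsection{A map to a product of Grassmannians}

Let $D\subset\Irr G$ be finite. Since $Q$ is quasi--compact, the maps $(A_V\otimes B)_\sigma\otimes\cO_Q\to\cU_\sigma$, $\sigma\in D$, are surjective for every sufficiently large finite dimensional $G$--submodule $B\subset\CC[X]$. They then define a morphism to a product of Grassmannians of quotients,
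\[
\eta_{D,B}\colon Q\longrightarrow\prod_{\sigma\in D}\Grass\big((A_V\otimes B)_\sigma,h(\sigma)\big).
\]

\begin{lem}\label{quasiaffine}
There is a finite set $D_\eta\subset\Irr G$ such that $\eta_{D,B}$ is quasi--affine for every finite $D\supset D_\eta$ and all sufficiently large $B$.
\end{lem}

\begin{proof}
The pairs $(D,B)$ for which $\eta_{D,B}$ is defined form a directed set. Two closed points $[q]$, $[q']$ have the same image if and only if $q$ and $q'$ have the same kernel on $(A_V\otimes B)_\sigma$ for all $\sigma\in D$. This condition defines a closed subset of $(Q\times Q)(\CC)$, which shrinks as $(D,B)$ grows. The intersection of these subsets is the diagonal, so by noetherianity one of them is the diagonal. From that pair on, $\eta_{D,B}$ is injective on closed points and hence quasi--finite. A separated quasi--finite morphism is quasi--affine by Zariski's main theorem \cite[18.12.12]{EGA}.
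\end{proof}

\subsection{The linearization}

We call a pair $(D,\kappa)$ \emph{admissible} if $D\supset D_-$ is finite, $\kappa\in\QQ_{>0}^D$, $\kappa_\sigma\geq\theta_\sigma$ for all $\sigma\in D$, and
\[
\varepsilon:=\sum_{\rho\in D_-}\theta_\rho h(\rho)+\sum_{\sigma\in D\setminus D_-}\kappa_\sigma h(\sigma)\ \geq\ 0.
\]
For such a pair we put
\begin{equation}\label{chi}
\chi_\rho:=\theta_\rho-\kappa_\rho-\frac{\varepsilon}{\dim A}<0\qquad(\rho\in D_-)
\end{equation}
and
\[
\sL_\chi:=\bigotimes_{\sigma\in D}(\det\cU_\sigma)^{\kappa_\sigma}\otimes\bigotimes_{\rho\in D_-}(\det A_\rho)^{\chi_\rho}.
\]
We only use powers $\sL_\chi^k$ in which $k>0$ clears all denominators. These are $\Gamma'$--linearized line bundles on $Q$. The scalars act trivially on them, because
\begin{equation}\label{balance}
\sum_{\sigma\in D}\kappa_\sigma h(\sigma)+\sum_{\rho\in D_-}\chi_\rho h(\rho)=0.
\end{equation}

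\begin{remark}\label{BTparameters}
This includes the linearizations of \cite[\S3.3]{BT}. There $D$ meets $D_+$, the weights $\kappa_\sigma>0$ are arbitrary on $D\setminus D_+$, and
\[
\kappa_\sigma=\theta_\sigma+\frac{\sum_{\tau\notin D}\theta_\tau h(\tau)}{\#(D\cap D_+)\cdot h(\sigma)}\qquad(\sigma\in D\cap D_+).
\]
The numerator equals $-\sum_{\tau\in D}\theta_\tau h(\tau)$, so it is rational. Such a pair is admissible, with $\varepsilon=\sum_{\sigma\in D\cap D_0}\kappa_\sigma h(\sigma)$. Thus $\varepsilon$ can be made as small as we like, and $\varepsilon=0$ if $h$ vanishes on $D_0$. The exponents $\chi_\rho$ of \cite{BT} differ from \eqref{chi} by a constant independent of $\rho$, so they define the same character of $\Gamma$.
\end{remark}

\subsection{GIT--(semi)stability}

Let $Z$ be a separated $\Gamma$--scheme of finite type with a linearized line bundle $L$. A closed point is \emph{semistable} if it lies in an affine open set $Z_s=\{s\neq0\}$, where $s$ is an invariant section of a positive power of $L$. It is \emph{stable} (properly stable in \cite{MFK}) if moreover its stabilizer is finite and its orbit is closed in $Z_s$. These points define invariant open subschemes $Z^s(L)\subset Z^{ss}(L)$. We use the following results of Mumford.

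\begin{enumerate}
\item[(M1)] There is a quasiprojective categorical quotient $Z^{ss}(L)\git\Gamma$, and it contains a geometric quotient $Z^s(L)/\Gamma$ as an open subscheme. Geometric quotients are categorical \cite[Theorem 1.10 and Proposition 0.1]{MFK}.
\item[(M2)] Let $W$ be a finite dimensional $\Gamma$--module and $\PP(W)$ the space of its one--dimensional quotients. A linear form $p\neq0$ on $W$ defines a stable point for $\cO(1)$ if, for every non--trivial one--parameter subgroup of $\Gamma$, there is an eigenvector $w\in W$ of positive weight with $p(w)\neq0$ \cite[Theorem 2.1 and Proposition 2.3]{MFK}.
\item[(M3)] If $\iota\colon Z'\to Z$ is a quasi--affine equivariant morphism of $\Gamma$--schemes of finite type, then $\iota^{-1}(Z^s(L))\subset (Z')^s(\iota^*L)$ \cite[Proposition 1.18]{MFK}.
\end{enumerate}

\begin{definition}
For an admissible pair put $R:=Q^{ss}(\sL_\chi)$ and $R^s:=Q^s(\sL_\chi)$. A $(G,h)$--constellation is \emph{GIT--semistable}, respectively \emph{GIT--stable}, if it is generated in $D_-$ and its orbit in $Q^\circ$ lies in $R$, respectively in $R^s$. The functors of isomorphism classes of flat families with such geometric fibres are denoted by $\fMss$ and $\fMs$.
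\end{definition}

\section{Comparison of the stability conditions}\label{secComp}

In this section we prove the two outer inclusions in $R^s_\theta\subset R^s\subset R\subset Q^\circ$. All four sets are open in $Q$, so it suffices to consider closed points.

\subsection{GIT--semistable quotients}

\begin{lem}\label{semistable}
For every admissible pair we have $R\subset Q^\circ$.
\end{lem}

\begin{proof}
Let $[q\colon\cH\twoheadrightarrow\cF]\notin Q^\circ$. Since $\dim A_\rho=\dim\cF_\rho$, some $\varphi_\rho$ kills a vector $0\neq v\in A_\rho$. Let $\lambda(t)\in\Gamma'$ multiply $v$ by $t$ and fix a graded complement of $\CC v$. Then $q\circ\lambda(t)=q$, so $\lambda$ fixes $[q]$ and acts trivially on $\cF$. It therefore acts on the fibre of $\sL_\chi^k$ at $[q]$ with weight $k\chi_\rho\neq0$. A $\Gamma$--invariant section of $\sL_\chi^k$ is $\Gamma'$--invariant by \eqref{balance}, so it vanishes at $[q]$.
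\end{proof}

\subsection{From $\theta$--stability to GIT--stability}

Let $D_\theta$ be the finite set consisting of $D_-$, $D_\eta$ and the constituents of $A_V\otimes B_\theta$. The function $\theta^{B_\theta}$ takes finitely many values. We fix $\delta>0$ which is a lower bound for the positive ones.

\begin{thm}\label{comparison}
Let $(D,\kappa)$ be admissible with $D\supset D_\theta$. Then $\sL_\chi$ is ample, and $R^s_\theta\subset R^s$ if $\varepsilon\leq\delta$.
\end{thm}

\begin{proof}
By Lemma \ref{quasiaffine} we can choose $B\supset B_\theta+\CC\cdot1$ such that $\eta_{D,B}$ is quasi--affine. Put $W_\sigma:=(A_V\otimes B)_\sigma$ and
\[
W:=\bigotimes_{\sigma\in D}\Big(\bigwedge\nolimits^{h(\sigma)}W_\sigma\Big)^{\otimes k\kappa_\sigma}\otimes\bigotimes_{\rho\in D_-}(\det A_\rho)^{k\chi_\rho}.
\]
The surjection $W\otimes\cO_Q\to\sL^k_\chi$ defines an equivariant morphism $\iota\colon Q\to\PP(W)$ with $\iota^*\cO(1)=\sL^k_\chi$ as linearized bundles. It is $\eta_{D,B}$ followed by a Pl\"ucker--Segre embedding. Hence $\iota$ is quasi--affine and $\sL_\chi$ is ample.

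Assume $\varepsilon\leq\delta$, let $[q\colon\cH\twoheadrightarrow\cF]\in R^s_\theta$, and let $\lambda$ be a non--trivial one--parameter subgroup of $\Gamma$. By (M2) and (M3) it suffices to find an eigenvector $w\in W$ of positive weight whose image in the fibre of $\sL_\chi^k$ at $[q]$ is non--zero.

Let $A^{\geq n}\subset A$ be the sum of the eigenspaces of weight at least $n$, and let $l$ and $m$ be the smallest and the largest weight on $A$. We have $l<m$, because $\lambda$ is non--trivial of determinant $1$, and $A^{\geq n}\in Y$ for $l<n\leq m$. For $\sigma\in D$ the images of the spaces $(A^{\geq n}_V\otimes B)_\sigma$ form a filtration of $\cF_\sigma$. Their dimensions are $d_n:=r^B_\sigma(q,A^{\geq n})$ for $l<n\leq m$, together with $d_l=h(\sigma)$ and $d_{m+1}=0$. Lift a basis of the $n$-th graded piece to vectors of weight $n$ in $W_\sigma$, for each $n$. The exterior product $w_\sigma$ of all these vectors has non--zero image in $\det\cF_\sigma$, and its weight is
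\[
\sum_{n=l}^m n\,(d_n-d_{n+1})=l\,h(\sigma)+\sum_{n=l+1}^m r^B_\sigma(q,A^{\geq n}).
\]
Likewise $\det A_\rho$ has weight $l\,h(\rho)+\sum_{n=l+1}^m\dim A_\rho^{\geq n}$. Let $w$ be the tensor product of the $w_\sigma^{\otimes k\kappa_\sigma}$ and of generators of the lines $(\det A_\rho)^{k\chi_\rho}$. Its image at $[q]$ is non--zero. In its weight the multiples of $l$ cancel by \eqref{balance}, and there remains $k\sum_{n=l+1}^m\mu(A^{\geq n})$, where
\[
\mu(A'):=\sum_{\sigma\in D}\kappa_\sigma\, r^B_\sigma(q,A')+\sum_{\rho\in D_-}\chi_\rho\dim A'_\rho.
\]
Let $A'\in Y$. For $\rho\in D_-$ we have $r^B_\rho(q,A')\geq\dim A'_\rho$, since $1\in B$ and $\varphi_\rho$ is injective. For $\sigma\in D\cap D_+$ we have $\kappa_\sigma r^B_\sigma\geq\theta_\sigma r^{B_\theta}_\sigma$, and $r^{B_\theta}_\sigma=0$ for $\sigma\notin D$. The terms with $\sigma\in D\cap D_0$ are non--negative. So \eqref{chi} and Proposition \ref{finite} give
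\[
\mu(A')\ \geq\ \theta^{B_\theta}(q,A')-\varepsilon\,\frac{\dim A'}{\dim A}\ \geq\ \delta-\delta\,\frac{\dim A'}{\dim A}\ >\ 0.
\]
Thus $w$ has positive weight.
\end{proof}

\begin{remark}\label{example}
In \cite[Theorem 3.10]{BT} the inclusion $R^s_\theta\subset R^s$ is stated for arbitrary positive weights on $D\cap D_0$, whose contribution is omitted in the computation of $\widetilde\theta$ in \cite[\S3.3]{BT}. Some bound on $\varepsilon$ is in fact necessary.

Let $G=\CC^*$ act on $X=\Spec\CC[x]$ with $x$ of weight $1$. Let $h$ be the indicator function of $\{0,1,2,3\}\subset\ZZ=\Irr G$, and let $(\theta_0,\dots,\theta_3)=(-1,0,-1,2)$. For $D\supset\{0,1,2,3\}$, Remark \ref{BTparameters} gives $\kappa_3=2$ and $\varepsilon=\kappa_1$. If $a_0,a_2$ are the generators of $\cH$, the quotients
\[
\cF_t:=\cH/(x^2a_0-ta_2,\ x^2a_2)
\]
form a flat family over $\Spec\CC[t]$ with basis $a_0,xa_0,a_2,xa_2$. For $t\neq0$ the only subsheaf to be tested is generated by $a_2$, and $\theta$ takes the value $1$ on it, so $\cF_t$ is $\theta$--stable. The group $\Gamma\cong\CC^*$ acts on $a_0,a_2$ with weights $1,-1$, and $\Spec\CC[t]\to Q$ is equivariant if the function $t$ has weight $2$. The basis trivializes the pull--back of $\sL_\chi^k$ by a section of weight $k(\kappa_1-2)$. For $\kappa_1>2$ this pull--back has no non--zero invariant section, so $\cF_t$ is not GIT--semistable.
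\end{remark}

\section{The moduli spaces}\label{secModuli}

It remains to pass from invariant open subschemes of $Q^\circ$ to moduli functors. One argument covers all three cases.

\subsection{Corepresentability}

A scheme $M$ \emph{corepresents} a functor $\cM$ if there is a transformation $\cM\to\Mor(-,M)$ through which every transformation $\cM\to\Mor(-,T)$, with $T$ a scheme, factors uniquely. For an invariant open subscheme $U\subset Q^\circ$, let $\cM_U$ be the functor of isomorphism classes of flat families whose geometric fibres are generated in $D_-$ and have their orbits in $U$.

\begin{prop}\label{corep}
A categorical quotient of $U$ by $\Gamma$ corepresents $\cM_U$.
\end{prop}

\begin{proof}
It suffices to show that $\Psi\mapsto f:=\Psi(\cU|_U)$ is a bijection from the transformations $\cM_U\to\Mor(-,T)$ to the invariant morphisms $U\to T$. The morphism $f$ is invariant because the pull--backs of $\cU|_U$ under the action and the projection $\Gamma\times U\to U$ are isomorphic.

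A family $\sF\in\cM_U(S)$ has classifying morphisms $\xi_i\colon S_i\to U$ on an open cover $(S_i)$ of $S$, by Subsection \ref{quot}. Naturality gives $\Psi(\sF)|_{S_i}=f\circ\xi_i$, so $f$ determines $\Psi$. Conversely, let $f$ be any invariant morphism. Two classifying morphisms differ by a section of $\Gamma'$ wherever both are defined. So the $f\circ\xi_i$ glue to a morphism $\Psi(\sF)\colon S\to T$, which depends only on the isomorphism class of $\sF$ and is compatible with pull--back. The identity of $U$ is a classifying morphism of $\cU|_U$, whence $\Psi(\cU|_U)=f$.
\end{proof}

By Remark \ref{BTparameters}, parts (1) and (2) of the following theorem contain \cite[Theorem 4.3]{BT}.

\begin{thm}[Becker--Terpereau]\label{main}\hfill
\begin{enumerate}
\item For every admissible pair $(D,\kappa)$, the categorical quotient $R\git_{\sL_\chi}\Gamma$ corepresents $\fMss$, and the geometric quotient $R^s/\Gamma$ corepresents $\fMs$.
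\item The open subscheme $R^s_\theta\subset Q$ has a quasiprojective geometric quotient $\Mth:=R^s_\theta/\Gamma$, which corepresents $\fMth$.
\item If $(D,\kappa)$ is admissible with $D\supset D_\theta$ and $\varepsilon\leq\delta$, then $\fMth$ is a subfunctor of $\fMs$, and $\Mth$ is an open subscheme of $R^s/\Gamma$.
\end{enumerate}
\end{thm}

\begin{proof}
The quotients in (1) exist by (M1). By Lemma \ref{semistable}, $R$ and $R^s$ lie in $Q^\circ$, and the two functors are $\cM_R$ and $\cM_{R^s}$ by definition. So (1) follows from Proposition \ref{corep}.

Take any pair as in (3); such pairs exist by Remark \ref{BTparameters}. By Corollary \ref{open} and Theorem \ref{comparison}, $R^s_\theta$ is an invariant open subscheme of $R^s$. It is therefore the preimage of an open subscheme of the geometric quotient $R^s/\Gamma$, and this open subscheme is a geometric quotient of $R^s_\theta$. By Lemma \ref{generated} we have $\fMth=\cM_{R^s_\theta}$. Now (2) and (3) follow from (M1) and Proposition \ref{corep}.
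\end{proof}

\begin{remark}
Let $\rho_0$ be the trivial representation. If $D_-=\{\rho_0\}$ and $h(\rho_0)=1$, then $\cH=\cO_X$, the group $\Gamma$ is trivial, $Y$ is empty and $Q^\circ=Q$. Hence $\Mth=Q$ is the invariant Hilbert scheme, as in \cite[Corollary 1.12]{BT}.
\end{remark}

\subsection{The morphism to $X\git G$}

We also recover the analogue of the Hilbert--Chow morphism from \cite[Theorem 4.6]{BT}.

\begin{cor}
If $h(\rho_0)=1$, then $\cF\mapsto\supp\cF^G$ defines morphisms from $R\git_{\sL_\chi}\Gamma$ and from $\Mth$ to $X\git G$.
\end{cor}

\begin{proof}
For a flat family $\sF$ over $S$, the algebra $\CC[X]^G$ acts on the line bundle $\sF_{\rho_0}$ through a homomorphism $\CC[X]^G\to H^0(S,\cO_S)$. This is a morphism $S\to X\git G$, natural in $S$, which sends a point to the support of the invariants of its fibre. Apply Theorem \ref{main}.
\end{proof}

\section{Outlook}\label{secOutlook}

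The truncation argument depends on the inequality being strict: a supremum is positive only if one of its terms is, but it can be zero while all terms are negative. So Proposition \ref{finite} says nothing about $\theta$--semistability, which is known to differ from GIT--semistability \cite{TZ}. Moreover, $B_\theta$ and $D_\eta$ are obtained from noetherianity and are not explicit. For the computation of examples one would like to answer the following.

\begin{ques}
Can $B_\theta$ and $D_\eta$ be bounded effectively in terms of $X$, $h$ and $\theta$?
\end{ques}

\end{document}
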